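\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Ei}{\mathcal E}
\newcommand{\hs}[1]{\langle #1\rangle}

\title{Products of theta classes beyond the middle degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when non-zero theta classes on the compact arithmetic manifolds attached to $U(p,q)$ or $O(p,q)$ have Hecke translates with non-zero cup-product. Bergeron stated that the degree is the only obstruction. We show that for arbitrary classes there are others, and we prove non-vanishing well beyond the middle degree. For the special classes of $U(p,q)$ we find the exact range. For Borel--Wallach classes of one CM type and their conjugates we answer the question up to the top degree, when $p+q\ge5$. On a compact congruence hyperbolic $p$-manifold of simple type, any $p-7$ non-zero classes of degree one have translates with non-zero product.
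\end{abstract}

\section{Introduction}

Let $F$ be a totally real field, and let $E$ be either $F$ (the orthogonal case) or a CM extension of $F$ (the unitary case). Let $V$ be an anisotropic quadratic or hermitian space over $E$ of dimension $m=p+q$. We assume that it has signature $(p,q)$, with $p,q\ge1$, at one real place $v_0$, and is positive definite at the others. In the orthogonal case we take $m\ge3$. Let $G$ be $\mathrm{Spin}(V)$ or $SU(V)$, and let $D$ be the space of negative $q$-planes at $v_0$. The group $G(F)$ acts on the ring
$$H^*=H^*(Sh^0G)=\varinjlim_\Gamma H^*(\Gamma\backslash D,\mathbb C),$$
where $\Gamma$ runs over the congruence subgroups. Write $\hs\alpha$ for the span of the translates of a class $\alpha$. We say that $\alpha_1,\dots,\alpha_k$ have a \emph{virtually non-zero product} if $g_1\alpha_1\wedge\dots\wedge g_k\alpha_k\ne0$ for some $g_i\in G(F)$. Throughout, $k\ge2$.

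Two arbitrary non-zero classes are known to have this property when their total degree is small. Venkataramana \cite{V} gave a criterion for Shimura varieties, which for $U(p,1)$ allows total degree $p$. Bergeron \cite{B2} allows $p+q-1$ for $U(p,q)$, and $p+q-3$ for $O(p,q)$ with $p,q\ge2$. Bergeron and Clozel \cite{BC} allow $p/2$ for $O(p,1)$. None of these results passes the middle degree. To go further, Bergeron \cite{B1} turned to theta series.

\paragraph{Theta classes.}
Let $V'$ be a symplectic, resp.\ skew-hermitian, space of dimension $n$ and Witt index $t$ over $E$. Thus $V'=A\oplus\Hy^t$, with $A$ anisotropic and $\Hy$ the hyperbolic plane. Put
$$\ell(V')=n-t.$$
The theta series of \cite{KM,B1} span a subspace $\Theta(V')\subset H^*$. It lies in degree $tq$ in the orthogonal case. In the unitary case it lies in bidegree $(rq,sq)$, where $(r,s)$ is the signature of $V'$ at $v_0$. The elements of $\Theta^r=\Theta(\Hy^r)$ are the \emph{special classes} of Kudla and Millson.

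By the \emph{even case} we mean the unitary case, or the orthogonal case with $q$ even. The Euler class $e$ is then a non-zero element of $\Theta^1$. We put $\delta=1$ in the unitary case and $\delta=3$ in the orthogonal case.

Th\'eor\`eme 1.2 of \cite{B1} asserts that two theta classes have a virtually non-zero product whenever their bidegrees allow it. For special classes the condition is $r_1+r_2\le p$. This cannot hold for all non-zero theta classes. For example, in the even case with $p$ even, we shall see that $e$ annihilates a non-zero submodule of $\Theta^{p/2}$. The argument of \cite{B1} rests on the non-vanishing of an Eisenstein series, but what is needed is a prescribed value of that series, and this value can be zero. Kudla \cite{K3} expresses the numerical ring of special cycles of $O(p,2)$ through pull-backs of the same series, and raises the question of their non-vanishing.

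\paragraph{Statement of the results.}
We begin with special classes.

\begin{thm}\label{T1}
Let $r_1\ge\dots\ge r_k\ge1$ and $r=r_1+\dots+r_k\le p$. Consider the property

\smallskip\noindent
$(*)$\quad all non-zero classes $\alpha_i\in\Theta^{r_i}$ have a virtually non-zero product.
\begin{enumerate}
\item In the unitary case, $(*)$ holds if and only if $r+\max(r_1,r_2+1)\le p$.
\item In the orthogonal case with $q$ even, $(*)$ holds if $r+\max(r_1,r_2+3)\le p$, and fails if $r+r_1>p$.
\item In the orthogonal case with $q\ge3$ odd, $\Theta^r=0$ as soon as $2r>p$.
\end{enumerate}
\end{thm}

The middle degree corresponds to $r=p/2$. With $k$ factors of equal degree, parts 1 and 2 reach about $r=kp/(k+1)$.

The non-vanishing comes from a theorem valid in every bidegree. In \S3 we attach to a non-zero $\alpha\in\Theta(V')$ an integer between $0$ and $t$, its \emph{depth}. A class $\alpha\in\Theta^r$ has depth zero exactly when $\int\alpha\wedge e^{p-r}\ne0$.

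\begin{thm}\label{T2}
In the even case, let $\alpha_i\in\Theta(V'_i)$ be non-zero classes of positive degree and of depths $d_1\ge\dots\ge d_k$. Put $u=\min\bigl(\sum d_i,\ \max(d_1,d_2+\delta)\bigr)$. If $\sum\ell(V_i')+u\le p$, their product is virtually non-zero.
\end{thm}

For special classes of depth zero this is the whole range of \cite{B1}, with rational translates. The next theorem shows that the Witt index over $E$ is an obstruction, and is the only one up to a margin independent of the number of factors. It also covers real hyperbolic manifolds, where $e=0$.

\begin{thm}\label{T3}
Assume that we are in the even case or that $q=1$. Let $\alpha_i\in\Theta(V'_i)$ be non-zero classes of positive degree. Put $V'=\bigoplus V'_i$ and $\nu=\max\dim V'_i$. If $\ell(V')>p$, every product of translates of the $\alpha_i$ is zero. If $\ell(V')\le p-2\nu-\delta$, their product is virtually non-zero.
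\end{thm}

For $O(p,1)$ and $3r<p$, every class of degree $r$ on a congruence quotient of $SO(V)$ lies in $\Theta^r$, by the surjectivity theorem of Bergeron, Millson and Moeglin \cite{BMM}. That theorem depends on Arthur's classification, and we use it only for the following consequence.

\begin{cor}
On a compact congruence hyperbolic $p$-manifold of simple type, arbitrary non-zero classes of degrees $r_1,\dots,r_k\ge1$ have a virtually non-zero product if $\sum r_i+4\max r_i+3\le p$. In particular this holds for any $p-7$ non-zero classes of degree one.
\end{cor}

Finally, consider the holomorphic $q$-forms of Borel and Wallach \cite{BW} in the unitary case. Fix a skew-hermitian line of signature $(1,0)$ at $v_0$, and call a line \emph{positive} if it is isometric to this one at every real place. This amounts to fixing a CM type. For a positive line $A$, the space $\Theta(A)\subset H^{q,0}$ is the direct sum of the theta lifts $\Pi(A,\chi)$ of automorphic characters $\chi$ of $U(1)$.

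\begin{thm}\label{T4}
Suppose $p+q\ge5$. Let $A_1,\dots,A_r,A'_1,\dots,A'_s$ be positive lines, with $r,s\le p$, and let $\eta_i\in\Theta(A_i)$ and $\eta'_j\in\Theta(A'_j)$ be non-zero.
\begin{enumerate}
\item If $(r,s)\ne(p,p)$, the product of $\eta_1,\dots,\eta_r,\bar\eta'_1,\dots,\bar\eta'_s$ is virtually non-zero.
\item Let $r=s=p$, $\eta_i\in\Pi(A_i,\chi_i)$ and $\eta'_j\in\Pi(A'_j,\chi'_j)$. The product is virtually non-zero if and only if $\bigoplus A_i\cong\bigoplus A'_j$ and $\prod\chi_i=\prod\chi'_j$.
\end{enumerate}
\end{thm}

Some questions remain. When $r_1\le r_2+2$, Theorem \ref{T1}(2) leaves up to three values of $p$ undecided. We do not determine the best margin in Theorem \ref{T3}, and Theorem \ref{T4} omits $p+q\le4$.

\paragraph{Plan of the paper.}
Section 2 collects known facts on the oscillator representation. Section 3 decomposes theta classes and shows that, in the even case, they have non-zero periods on special cycles of small codimension. Section 4 proves the theorems. The method is to restrict all the factors to one special cycle, on which their translates become easy to multiply.

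\section{The oscillator representation}

\paragraph{1. Conventions.}
Let $\A$ be the ad\`eles of $F$, and write $[H]=H(F)\backslash H(\A)$. Let $G'$ be the isometry group of $V'$. In the orthogonal case we pass tacitly to its metaplectic cover. Fix an additive character. In the unitary case fix also a unitary Hecke character $\mu$ of $E$ extending the quadratic character of $E/F$, and split the Weil representation $\omega_Y$ of a hermitian space $Y$ over $G'$ by $\mu^{\dim Y}$.

Fix a maximal compact subgroup $K'$ of $G'_\infty=G'(F\otimes\mathbb R)$. For a totally positive space $U$ of dimension $j$, the Gaussian transforms under $K'$ by a character $\kappa^j$, is killed by $\mathfrak p'^-$, and has normalized matrix coefficient $c^j$. Here $\kappa$ and $c$ do not depend on $U$. We write $\theta_U(g,\varphi)$ for the theta series formed with the Gaussian and a finite Schwartz function $\varphi$.

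A \emph{holomorphic form of weight $j$} is an automorphic form on $G'$ of type $\kappa^j$ killed by $\mathfrak p'^-$. If such a form $f$ is cuspidal, it generates the same lowest weight module as the Gaussian. Hence
\begin{equation}\label{coef}
\langle g f,f\rangle=c(g)^j\|f\|^2\qquad(g\in G'_\infty).
\end{equation}
The function $c^j$ is integrable on $G'_\infty$ when $j\ge2n+\delta$.

\paragraph{2. The cocycle.}
Let $\xi_{ij}$, for $i\le p$ and $j\le q$, be the standard cotangent vectors at the base point of $D$. In the Fock model at $v_0$, the cocycle of \cite[\S3]{B1} is
$$\varphi_\infty(X)=\bigwedge_a\bigwedge_{j=1}^q\sum_{i=1}^pX_{ia}\,\xi_{ij}.$$
In the orthogonal case $X$ has $n/2$ columns. In the unitary case it has $r+s=n$ columns, and $\xi$ is replaced by $\bar\xi$ in the last $s$. On polynomials in $X$ alone, $\mathfrak p'^+$ acts by multiplication by the quadrics $\sum_iX_{ia}X_{ib}$, where $a\le r<b$ in the unitary case.

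Take Gaussians at the other real places and a Schwartz function $\varphi$ at the finite places. The theta series is a closed form, and we denote its class by $\theta(g,\varphi)\in H^*$, for $g\in G'(\A)$. These classes span $\Theta(V')$. For fixed $\varphi$ they lie in a finite-dimensional space. Since $G'(F)$ is dense in $G'_\infty$, every element of $\Theta(V')$ is of the form $\theta(1,\varphi)$.

\paragraph{3. Products and restrictions.}
The multiplicativity of $\varphi_\infty$ now gives
\begin{equation}\label{prod}
\Theta(V'_1)\,\Theta(V'_2)=\Theta(V'_1\oplus V'_2),\qquad\overline{\Theta(V')}=\Theta(-V').
\end{equation}
Let $V=U\oplus W$ with $U$ totally positive. The symmetric space of $W$ is a subspace $D_U\subset D$, and it defines a cycle $Z_U$ at each level. We mark objects attached to $W$ by a subscript. By the restriction lemma at the end of \cite[\S3]{B1},
\begin{equation}\label{res}
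\theta(g,\varphi_U\otimes\varphi_W)|_{D_U}=\theta_U(g,\varphi_U)\,\theta_W(g,\varphi_W).
\end{equation}

By the Hasse principle, a totally positive space $U_0$ embeds in every totally positive space of dimension at least $\dim U_0+\delta$. It embeds in $V$ if $\dim U_0\le\min(p,m-\delta)$. In the even case with $\dim U_0<p$, two embeddings in $V$ differ by an element of $G(F)$. Indeed, one applies Witt's theorem and corrects the determinant and spinor norm on $U_0^\perp$.

\paragraph{4. Holomorphy and special cycles.}
The map $g\mapsto\theta(g,\varphi)$ is a holomorphic form of weight $m$. For split $V'$ this is due to Kudla and Millson \cite{KM}. The general case follows, because each root vector of $\mathfrak p'^-$ lies in a copy of $\mathfrak u(1,1)$, and $\varphi_\infty$ is the product of the corresponding Kudla--Millson form with a closed form.

For $V'=\Hy^r$, the Fourier coefficients are \cite{KM}
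\begin{equation}\label{four}
[Q,\varphi]=e^{r-\operatorname{rk}Q}\sum_{\substack{x\in\Gamma\backslash V^r\\(x,x)=Q}}\varphi(x)\,[Z_x],\qquad Q\ge0.
\end{equation}
Here $Z_x$ is the cycle attached to the span of $x$. In the orthogonal case with $q$ odd, $e=0$ and $Z_x$ is cooriented by $x$. The classes \eqref{four} span $\Theta^r$. In particular $e^r\in\Theta^r$. In the even case $e^p\ne0$, as one sees on the compact dual.

\paragraph{5. The Siegel--Weil formula.}
Let $V'=\Hy^N$. A Schwartz function for a space $Y$ defines a section $\Phi$ of a degenerate principal series, and a Siegel Eisenstein series $\Ei(g,\Phi)$. Our archimedean section is always the one of type $\kappa^{\dim Y}$. If $\dim Y\ge2N+\delta$, the series converges absolutely. Moreover the finite part of $\Phi$ can then be chosen arbitrarily, since the local induced representations are irreducible (\cite{KS}, \cite[\S7]{GI}).

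We use two cases of the Siegel--Weil formula \cite{W,I}. For $Y=U$ totally positive of dimension at least $2N+\delta$, $\Ei(g,\Phi)$ is the average of $\theta_U(g,\varphi)$ over the genus. For $Y=V$ hermitian and $N\le p$, the meromorphically continued series is regular at the relevant point, and
\begin{equation}\label{SW}
\int\theta(g,\varphi)\wedge e^{p-N}=C\,\Ei(g,\Phi),\qquad C\ne0;
\end{equation}
compare \cite[\S4.2]{B1}. The left side is a theta integral over $[SU(V)]$. It equals the integral over $[U(V)]$, because the determinant maps the adelic stabilizer of any $x\in V^N$ onto $U(1)(\A)$.

\paragraph{6. Doubling \cite{PSR1,Li}.}
For arbitrary $V'$, apply this to $V'\oplus-V'=\Hy^n$. Normalize the action of $G'\times G'$ to be $\omega_Y\otimes\bar\omega_Y$, and write $\Ei(g_1,g_2,\Phi)$ for the restricted series. The open orbit of $G'\times G'$ on maximal isotropic subspaces is $G'$, and on it $\Phi$ is a sum of matrix coefficients of $\omega_Y$.

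Suppose $j=\dim Y\ge2n+\delta$. Let $K'_f=\prod K'_v$ be a small compact open subgroup, and let $\Sigma$ be a large finite set of finite places. Let $\Phi_\Sigma$ be spherical outside $\Sigma$ and equal, at $v\in\Sigma$, to the characteristic function of $K'_v$ in the open orbit. Only the open orbit contributes to the series, and enlarging $\Sigma$ deletes terms. Therefore
\begin{equation}\label{ker}
\Ei(g_1,g_2,\Phi_\Sigma)\longrightarrow\mathcal K(g_1,g_2)=\sum_{\gamma\in G'(F)}(c^j\otimes1_{K'_f})(g_2^{-1}\gamma g_1).
\end{equation}
The convergence is dominated by a convergent Eisenstein series, which has moderate growth.

\section{Structure of the theta classes}

\subsection{The Lefschetz decomposition}

Let $P(V')\subset\Theta(V')$ be the span of the classes
$$\theta(f,\varphi)=\int_{[G']}\theta(g,\varphi)\overline{f(g)}\,dg,$$
where $f$ is a holomorphic cusp form of weight $m$. Put $P^r=P(\Hy^r)$ and $V'_{(j)}=A\oplus\Hy^j$. The next two statements are versions of the refined Hodge decomposition of \cite{BMM} and of the Lefschetz decomposition of Bruinier and Zuffetti \cite{BZ} for $O(p,2)$. We prove what we need.

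\begin{lem}\label{dec}
$\Theta(V')=\sum_{j=0}^te^{t-j}P(V'_{(j)})$.
\end{lem}

\begin{proof}
Take the constant term of $\theta(g,\varphi)$ along the stabilizer of an isotropic $l$-plane. In the mixed model only the $x\in V^l$ with $(x,x)=0$ remain, and $V$ is anisotropic, so $x=0$. The Kudla--Millson form takes the value $e^l$ at $0$. Thus the constant term takes values in $e^l\Theta(V'_{(t-l)})\subset e\,\Theta(V'_{(t-1)})$.

Let $\lambda$ be a linear form on $\Theta(V')$ which kills this last space and $P(V')$. Then $\lambda(\theta(g,\varphi))$ is a holomorphic cusp form orthogonal to itself. Hence $\lambda=0$, and we conclude by induction on $t$.
\end{proof}

Let $K_+$ be $O(p)$ or $U(p)$.

\begin{prop}\label{prim}
Exclude the orthogonal case with $q=1$. If $n>p$, then $P(V')=0$. In the even case, moreover, the following hold.
\begin{enumerate}
\item If $0\ne\alpha\in P(V')$, then $e^{p-n+1}\alpha=0$ and $\int\alpha\,\bar\alpha\,e^{p-n}\ne0$.
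\item If $\alpha\in P(V'_{(i)})$, $\beta\in P(V'_{(j)})$ and $i\ne j$, then $\int\alpha\,\bar\beta\,e^l=0$ for all $l$.
\item For $r\ge1$, the classes in $e^lP^r$ are orthogonal to the invariant forms.
\end{enumerate}
\end{prop}

\begin{proof}
Since $f$ is killed by $\mathfrak p'^-$, integration against $\bar f$ kills the image of $\mathfrak p'^+$. So in $\theta(f,\varphi)$ we may replace $\varphi_\infty$ by its projection to the harmonic polynomials. As a polynomial, $\varphi_\infty$ transforms by $\det^q$ under the general linear group of each block of columns. By Kashiwara and Vergne \cite{KV}, there are no such harmonic polynomials if $n>p$. If $n\le p$, they form an irreducible $K_+$-module. Up to duality its highest weight is $(q^{n/2},0,\dots,0)$, resp.\ $(q^r,0,\dots,0,(-q)^s)$.

The values of the projection of $\varphi_\infty$ therefore span an irreducible $K_+$-module $\mathcal V$ of covectors, which defines a parallel subbundle. The Laplacian preserves parallel subbundles. Thus the harmonic representatives of the classes in $P(V')$ take their values in $\mathcal V$. In the even case $e$ and the volume form are $K_+$-invariant, so 2 and 3 follow from Schur's lemma.

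Let $\epsilon_i$ be the standard basis of $\mathbb C^p$. Let $X$ have columns $\epsilon_{2a-1}+\sqrt{-1}\,\epsilon_{2a}$ in the orthogonal case, and $\epsilon_a$ in the unitary case. The quadrics vanish at $X$, so $w=\varphi_\infty(X)$ lies in $\mathcal V$. The form $w\wedge\bar w$ is a volume form in the first $n$ rows of $(\xi_{ij})$. The terms of the curvature coming from these rows are killed by $w$. Hence $e\wedge w=e'\wedge w$, where $e'$ is the Euler form in the last $p-n$ rows. It follows that $e^{p-n+1}\wedge w=0$ and $w\wedge\bar w\wedge e^{p-n}\ne0$.

So $e^{p-n+1}$ kills $\mathcal V$. By Schur's lemma, $w_1\wedge\bar w_2\wedge e^{p-n}$ is a non-zero multiple of the inner product on $\mathcal V$. This proves 1.
\end{proof}

In the orthogonal case with $q$ odd we have $\Theta^r=P^r$, so Theorem \ref{T1}(3) is proved.

Now assume that we are in the even case. Write $\alpha\in\Theta(V')$ as $\sum_je^{t-j}\alpha_{(j)}$, with $\alpha_{(j)}\in P(V'_{(j)})$. By Proposition \ref{prim} the summands are unique. The \emph{depth} of $\alpha\ne0$ is the least $j$ with $e^{t-j}\alpha_{(j)}\ne0$. We call $e^t\alpha_{(0)}$ the \emph{bottom component} of $\alpha$.

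\begin{cor}\label{per}
In the even case, let $0\ne\alpha\in\Theta(V')$ have depth $d$, and put $\ell=\ell(V')$. Then $\ell+d\le p$. There are $\gamma\in\Theta(-A)$ and a totally positive $U\subset V$, with $\dim U\le d$, such that
$$\int_{Z_U}\alpha\,\gamma\,e^{p-\ell-\dim U}\ne0.$$
\end{cor}

\begin{proof}
Since $e^{t-d}\alpha_{(d)}\ne0$, we have $t-d\le p-\dim A-2d$, that is, $\ell+d\le p$. Proposition \ref{prim} also gives $\int\alpha\,\overline{\alpha_{(d)}}\,e^{p-\ell-d}\ne0$. Now $\overline{\alpha_{(d)}}\in\Theta(-A)\,\Theta^d$ by \eqref{prod}, and $\Theta^d$ is spanned by the classes \eqref{four}.
\end{proof}

\subsection{Two constructions of non-zero classes}

Both use the congruence arguments of Millson and Raghunathan \cite{MR}. Fix an integral lattice $L\subset V$.

\begin{lem}\label{exist}
In the even case, $P^d\ne0$ for $1\le d\le p/2$.
\end{lem}

\begin{proof}
By Lemma \ref{dec} it suffices to find a class in $\Theta^d$ outside $e\,\Theta^{d-1}$. Choose orthogonal totally positive vectors $x_1,\dots,x_d\in L$, with Gram matrix $Q$. Choose a finite place $v$ of large residual characteristic, inert in $E$ in the unitary case, with uniformizer $\varpi$.

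Let $a\wedge b$ denote the map $z\mapsto(z,a)b-(z,b)a$. Extend the $x_i$ to an orthogonal family $x_i,y_i$ of non-isotropic vectors of $L_v/\varpi L_v$. Choose $Y=\sum b_i\,x_i\wedge y_i$ with $2d$ distinct non-zero eigenvalues. Then $Y-\lambda$ has rank at least $2d$ for every scalar $\lambda$. Composing $1+\varpi Z\mapsto\operatorname{tr}(YZ)$ with a non-trivial character of the residue field gives a character $\chi$ of the first congruence subgroup $C\subset G(F_v)$.

This character does not occur in $\Sc(V_v^{d-1})$. Otherwise it would be trivial on the stabilizer of some $z\in V_v^{d-1}$. Let $B$ be the reduction of $z^\perp\cap L_v$. It has codimension less than $d$, so it is not totally isotropic. The stabilizer of $z$ in $C$ then maps, by the exponential, onto a space containing the traceless elements of $B\wedge B$. Hence $(Y-\lambda)B\subset B^\perp$ for some $\lambda$, and $Y-\lambda$ has rank at most $2d-2$. This is impossible.

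On the other hand, $\chi$ is trivial on the elements of $C$ fixing $x$ modulo $\varpi^2$. So there is a $\chi$-eigenfunction $\varphi_v$ supported in $L_v^d$ with $\varphi_v(x)\ne0$. Away from $v$, let $\varphi$ be the characteristic function of $x+N\widehat L^d$, with $N$ large and prime to $v$. Then $\alpha=[Q,\varphi]$ transforms by $\chi$, and it remains to see that $\alpha\ne0$.

Suppose that $x'$ and $x''$ have Gram matrix $Q$, lie in the support of $\varphi$, and define subspaces of $D$ which meet. Then $x'_i-x''_i\in NL$ has norm between $0$ and $4Q_{ii}$ at every real place, so it is zero. Thus the cycles in \eqref{four} are embedded and disjoint. Their normal bundles have Euler class $e^d$. Therefore
$$\int\alpha\,\bar\alpha\,e^{p-2d}=\sum_{x'}|\varphi(x')|^2\int_{Z_{x'}}e^{p-d},$$
and the integrals on the right are non-zero and of the same sign.
\end{proof}

\begin{lem}\label{top}
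In the orthogonal case with $q=1$, we have $\Theta^p\ne0$.
\end{lem}

\begin{proof}
Choose $x\in L^p$ with totally positive Gram matrix $Q$, and let $\varphi$ be the characteristic function of $x+N\widehat L^p$. Each $x'$ contributing to $[Q,\varphi]$ is $\gamma x$ for a unique $\gamma\in SO(V)(F)$. This element preserves $L_v$ outside a fixed finite set of places. For $N$ sufficiently divisible, it is close to $1$ at any prescribed finite set of finite places.

Its spinor norm thus has even valuation everywhere and is a square at the prescribed places. Only finitely many square classes have even valuation everywhere, so we can force it to be a square. Then $\gamma$ lies in the identity component at $v_0$, and all the points of the $0$-cycle $[Q,\varphi]$ have the same sign.
\end{proof}

\section{Cup-products of theta classes}

\subsection{Proof of Theorem \ref{T2}}

We use Hecke averaging, as in \cite{V}.

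\begin{lem}\label{av}
For every $\alpha\in H^*$, the space $\hs\alpha$ contains the orthogonal projection of $\alpha$ to the invariant forms.
\end{lem}

\begin{proof}
Let $\Gamma$ fix $\alpha$, and let $\mathcal A$ be the affine span of the translates of $\alpha$. Averaging over $\Gamma$ maps $\mathcal A$ into the finite-dimensional affine space $\mathcal A^\Gamma$. It does not increase the normalized $L^2$ norm of harmonic forms. So $\mathcal A$ has a unique element of least norm. This element is fixed by $G(F)$, hence by density is an invariant form. All the elements of $\mathcal A$ have the same projection, and the lemma follows.
\end{proof}

Put $\ell_i=\ell(V_i')$, and choose $\gamma_i$ and $U_i$ for $\alpha_i$ by Corollary \ref{per}. By \eqref{prod}, $\beta_i=\alpha_i\gamma_i$ lies in $\Theta^{\ell_i}$. By \eqref{res}, its restriction to $D_{U_i}$ is a special class. The invariant part of this restriction is a multiple of $e^{\ell_i}$, by Lemma \ref{dec} and Proposition \ref{prim}(3). The multiple is non-zero by the choice of $U_i$. Lemma \ref{av}, applied to $U_i^\perp$, gives a class $\beta_i'\in\hs{\beta_i}$ with
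$$\beta'_i|_{D_{U_i}}=e^{\ell_i}.$$

There is a totally positive $U\subset V$ of dimension at most $u$ in which all the $U_i$ embed. If $u=\sum d_i$, take a copy of $\bigoplus U_i$. Otherwise take any $U\supset U_1$ of dimension $\max(d_1,d_2+\delta)$. After translating the pairs $(\beta'_i,U_i)$ by elements of $G(F)$, we may suppose $U_i\subset U$.

Then $\prod\beta'_i$ restricts on $D_U$ to $e^{\sum\ell_i}$, which is non-zero since $\sum\ell_i\le p-\dim U$. So some product $\prod g_i(\alpha_i\gamma_i)$ is non-zero, and hence so is $\prod g_i\alpha_i$. \qed

\medskip
Since a class in $\Theta^r$ has depth at most $r$, this also proves the sufficient conditions in Theorem \ref{T1}.

\subsection{Proof of Theorem \ref{T3}}

We first describe the submodules of $\Theta(V')$.

\begin{lem}\label{howe}
\begin{enumerate}
\item Suppose $m\ge2n+\delta$. Every $G(F)$-submodule of $P(V')$ is spanned by the $\theta(f,\varphi)$, where $\varphi$ is arbitrary and $f$ runs over a $G'(\A_f)$-stable space of holomorphic cusp forms. In particular, for a line $A$, the non-zero $\Pi(A,\chi)$ are irreducible and pairwise inequivalent.
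\item In the unitary case, suppose $m>2\ell(V')$. Then for every $\alpha\in\Theta(V')$ the space $\hs\alpha$ contains the bottom component of $\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
By strong approximation, $H^*$ is a semisimple $G(\A_f)$-module, with the same submodules as under $G(F)$. Let $\mathbf G$ be the full isometry group of $V$. Decompose the holomorphic cusp forms of weight $m$ under $G'(\A_f)$ as $\bigoplus M_\sigma\otimes\sigma$. The lift factors through the cohomology of the adelic quotient of $\mathbf G$, which is semisimple under $\mathbf G(\A_f)$. By Howe duality \cite{GT,Mi}, $P(V')$ is therefore a quotient of $\bigoplus\overline M_\sigma\otimes\theta(\sigma)$. Here we keep only the $\sigma$ with non-zero lift, and the $\theta(\sigma)$ are irreducible, unitary and pairwise inequivalent under $\mathbf G(\A_f)$.

For 1, it suffices to see that they remain irreducible and inequivalent under $G(\A_f)$. By Clifford theory we must exclude $\theta(\sigma)_v\cong\theta(\sigma')_v\otimes\chi$, where $\chi\ne1$ is a unitary character of $\mathbf G(F_v)$ trivial on $G(F_v)$. Such an isomorphism gives a $\chi$-equivariant linear form on $\omega_V\otimes\bar\omega_V=\Sc(V_v^n)$. By the Bernstein--Zelevinsky orbit principle, $\chi$ agrees on the stabilizer of some point with a positive character, so it is trivial there. But the stabilizer of $n$ vectors contains the isometry group of a non-degenerate subspace of dimension $m-2n\ge\delta$. That group realizes all determinants and spinor norms. Thus $\chi=1$.

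For 2, we show that $P(A)$ has no constituent in common with $P(V'_{(j)})$ for $1\le j\le t$. Compare two lifts at a split place where both are unramified. The real exponents of a lift from a space of dimension $n'$ are those of a unitary representation of $GL_{n'}$, which are at most $(n'-1)/2$, together with $(m-n'-1)/2,\dots,-(m-n'-1)/2$. A unitary twist does not change them. A lift from $A$ has the exponent $(m-\dim A-1)/2$. This exceeds every exponent of the other lifts, since $m>2\ell(V')=n+\dim A$.
\end{proof}

The next proposition is the main step. Its last computation is in the spirit of Burger and Sarnak \cite{BS}.

\begin{prop}\label{gen}
Suppose that $V'$ is anisotropic, or that we are in the orthogonal case with $q=1$. Let $V=U\oplus W$, where $U$ is totally positive of dimension $j\ge2n+\delta$. For every non-zero $\alpha\in\Theta(V')$, restriction to $D_U$ maps $\hs\alpha$ onto $\Theta_W(V')$.
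\end{prop}

\begin{proof}
In both cases all the theta series are cuspidal, by the proof of Lemma \ref{dec}. By Lemma \ref{howe}(1), there is a non-zero holomorphic cusp form $f$ of weight $m$ such that $\hs\alpha$ contains all the lifts of all the $G'(\A_f)$-translates of $f$.

Suppose that a non-zero linear form $\lambda$ on $\Theta_W(V')$ kills the restriction of $\hs\alpha$. For some $\varphi_W$, the function $h(g)=\lambda(\theta_W(g,\varphi_W))$ is a non-zero holomorphic cusp form of weight $m-j$. For $x,y\in G'(\A_f)$ put $\Psi(g)=f(gx)\overline{h(gy)}$. By \eqref{res}, $\Psi$ is orthogonal to every $\theta_U(\cdot,\varphi_U)$.

By the Siegel--Weil formula, $\Psi$ is orthogonal to every $\Ei(\cdot,1,\Phi)$ attached to $U$. Since $\Psi$ is rapidly decreasing, \eqref{ker} shows that it is orthogonal to $\mathcal K(\cdot,1)$. Unfolding, with $K'_f$ small, we get
$$\int_{G'_\infty}f(xg)\,\overline{h(yg)}\;\overline{c(g)}^{\,j}\,dg=0.$$
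The left side is continuous in $(x,y)\in[G']\times[G']$, since $f$ and $h$ are bounded and $c^j$ is integrable. The image of $G'(\A_f)$ is dense in $[G']$, so the left side vanishes identically. Multiply it by $\overline{f(x)}h(y)$ and integrate. By \eqref{coef} we obtain
$$\|f\|^2\|h\|^2\int_{G'_\infty}|c(g)|^{2m}\,dg=0,$$
which is absurd.
\end{proof}

We now prove Theorem \ref{T3}. All the products lie in $\Theta(V')$. If $\ell(V')>p$ this space is zero, by Corollary \ref{per} in the even case and for degree reasons otherwise. Suppose then that $\ell=\ell(V')\le p-2\nu-\delta$.

In the orthogonal case $\ell=\sum\ell(V_i')$, so Theorem \ref{T2} applies when $q$ is even. When $q=1$, take $U$ of dimension $p-\ell$. By Proposition \ref{gen} and \eqref{prod}, $\prod\hs{\alpha_i}$ restricts onto $\Theta_W^\ell$. This is non-zero by Lemma \ref{top}.

In the unitary case, write $V_i'=A_i\oplus\Hy^{t_i}$ and choose $U_i$ by Corollary \ref{per}, so that $\dim U_i\le t_i$. By Proposition \ref{prim}(2), the restriction of $\alpha_i$ to $D_{U_i}$ has a non-zero bottom component $e^{t_i}\tau_i$. Since $m-t_i>2\ell(V'_i)$, Lemma \ref{howe}(2) shows that $e^{t_i}\tau_i$ is the restriction of an element of $\hs{\alpha_i}$.

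After translation, all the $U_i$ lie in one totally positive $U$ of dimension $2\nu+1$. Put $W=U^\perp$. As $\dim U-\dim U_i\ge2\dim A_i+1$, Proposition \ref{gen} applies to $\tau_i$ in $U_i^\perp$. Hence the restriction of $\prod\hs{\alpha_i}$ to $D_U$ contains $e^{\sum t_i}\Theta_W(\bigoplus A_i)$. Let $A$ be the anisotropic kernel of $V'$. The product of the last space with $\Theta_W(-A)$ contains $e^\ell$, which is non-zero because $\ell\le p-\dim U$. \qed

\subsection{Proof of Theorem \ref{T4}}

The characters $\chi$ which occur are those with $\chi_\infty=\kappa^m$. The proof rests on a rule which replaces three factors by one.

\begin{lem}\label{fus}
Suppose $m\ge5$ and $p\ge2$. Let $\Pi_i=\Pi(A_i,\chi_i)$ for $i=1,2,3$, with $A_i$ positive. Define a positive line $A_4$ and a character $\chi_4$ by $A_1\oplus A_2\cong A_3\oplus A_4$ and $\chi_1\chi_2=\chi_3\chi_4$. Then $\Pi_4=\Pi(A_4,\chi_4)$ is non-zero, and
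$$\Pi_1\Pi_2\overline\Pi_3\supset e\,\Pi_4.$$
\end{lem}

\begin{proof}
The line $A_4$ exists by the Hasse principle. Identify the two sums with one plane $V'$, in such a way that $A_3\ne A_1,A_2$. The tori $S=U(A_1)\times U(A_2)$ and $S'=U(A_3)\times U(A_4)$ then meet exactly in the scalars. There the characters $\chi=\chi_1\otimes\chi_2$ and $\chi'=\chi_3\otimes\chi_4$ agree. The group $G'_\infty$ is compact, so $c=\kappa$.

Suppose that $\int\eta_1\eta_2\bar\eta_3\bar\eta_4\,e^{p-2}=0$ for all $\eta_i\in\Pi_i$. By \eqref{SW} and \eqref{ker},
\begin{equation}\label{tor}
\int_{[S]}\int_{[S']}\mathcal K(x,y)\,\overline{\chi(x)}\,\chi'(y)\,dy\,dx=0
\end{equation}
for every small $K'_f$. We may let $x$ and $y$ run over compact sets. Only finitely many $\gamma$ then contribute to $\mathcal K$, and for small $K'_f$ they all lie in $S'(\A_f)S(\A_f)$. Multiplication $S'\times U(A_1)\to G'$ is an immersion with image $S'S$. So these $\gamma$ lie in $S'(F)S(F)$.

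For such a $\gamma$, the function $\kappa^m((y^{-1}\gamma x)_\infty)\overline{\chi(x)}\chi'(y)$ depends only on the finite parts of $x$ and $y$, and is locally constant. It equals $1$ where $(y^{-1}\gamma x)_f=1$, because $\chi=\chi'$ on $S\cap S'$. By compactness, once $K_f'$ is small every non-zero term of the integrand equals $1$. Hence \eqref{tor} is positive, a contradiction.

Now $\Pi_1\Pi_2\overline\Pi_3$ is a submodule of $\Theta(A_4\oplus\Hy)$. By Lemma \ref{howe}(2) it contains the space $eM$ of its bottom components. By Proposition \ref{prim}(2) and what we have just proved, the submodule $M\subset\Theta(A_4)$ is not orthogonal to $\Pi_4$. By Lemma \ref{howe}(1) it contains $\Pi_4$.
\end{proof}

By Lemma \ref{howe}(1), each of the spaces $\hs{\eta_i}$ and $\hs{\eta'_j}$ contains a non-zero $\Pi(A,\chi)$. It therefore suffices to multiply these modules. By conjugation we may suppose $r\ge s$.

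If $r>s$, apply Lemma \ref{fus} $s$ times. The product contains $e^s$ times a product of $r-s$ non-zero modules $\Pi(A,\chi)$. All these classes have depth zero, and $s+(r-s)\le p$. So the product is non-zero by Theorem \ref{T2}.

If $r=s$, apply the lemma $s-1$ times. The product contains $e^{s-1}\Pi\,\overline\Pi{}'$, for two non-zero modules $\Pi$ and $\Pi'$. This is non-zero by Theorem \ref{T2} when $s<p$. When $s=p$, the two conditions of the theorem say that $\Pi=\Pi'$, and Proposition \ref{prim}(1) applies.

Conversely, suppose that the product is non-zero and $r=s=p$. Put $V'=\bigoplus A_i\oplus\bigoplus(-A'_j)$. Corollary \ref{per} gives $\ell(V')\le p$. So $V'$ is split, that is, $\bigoplus A_i\cong\bigoplus A'_j$. By \eqref{SW}, the integral of the product is a period of $\Ei(g_1,g_2,\Phi)$ over two tori. This function is unchanged when $g_1$ and $g_2$ are multiplied by the same scalar. Hence $\prod\chi_i=\prod\chi'_j$. \qed

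\subsection{Optimality: end of the proof of Theorem \ref{T1}}

Suppose first that we are in the even case and $r+r_1>p$. Put $d=p-r+1$, so that $1\le d\le r_1$ and $r_1+d\le p$. Choose $0\ne\beta\in P^d$ by Lemma \ref{exist}. Take $\alpha_1=e^{r_1-d}\beta$, and $\alpha_i=e^{r_i}$ for $i\ge2$. By Proposition \ref{prim} these classes are non-zero. Every product of their translates is of the form $e^{p-2d+1}g\beta$, which is zero. So $(*)$ fails.

There remains the unitary case with $r_1=r_2=a$ and $r+a=p$. Take again $\alpha_i=e^{r_i}$ for $i\ge3$. Their product is $e^{p-3a}$, and the following proposition supplies $\alpha_1\in B_1$ and $\alpha_2\in\overline B_2$.

\begin{prop}
In the unitary case, let $1\le a\le p/3$. There are non-zero $G(F)$-submodules $B_1,B_2\subset\Theta^a$ with $e^{p-3a}B_1\overline B_2=0$.
\end{prop}

\begin{proof}
Let $V'=\Hy^a$, and let $T$ be a totally positive hermitian space of dimension $a$. Identify $T^a$ with $M_a(E)$. Form the theta series of $T$ with an arbitrary finite Schwartz function $\phi$, and with $\det(x)^{m-a}$ times the Gaussian at each real place. These series are holomorphic, since $\det(x)^{m-a}$ is pluriharmonic. They are cuspidal, since it vanishes on singular matrices. Their $K'$-type differs from $\kappa^m$ by a character of the determinant.

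Twisting by an automorphic character of the determinant, chosen independently of $T$, we obtain a space $\mathcal F_T$ of holomorphic cusp forms of weight $m$. Let $B_T$ be the span of their lifts.

\medskip\noindent
\emph{Step 1: $B_T\ne0$.} We use an integral of the type studied in \cite{PSR2}. Write $V=T\oplus W$. By \eqref{res} and \eqref{SW}, the period of $\theta(f,\varphi\otimes\varphi_W)\,e^{p-2a}$ on $Z_T$ is a non-zero multiple of
$$\int_{[G']}\Ei(g,\Phi)\,\theta_T(g,\varphi)\,\overline{f(g)}\,dg.$$
Since $\dim W>2a$, the series converges and the finite part of $\Phi$ is arbitrary. Unfold the series. If all these periods vanish, so does the inner integral over the Siegel parabolic.

Integration over the unipotent radical leaves the pairs of invertible matrices with the same Gram matrix. These are the pairs $(x,\gamma x)$ with $\gamma\in U(T)(F)$. The inner integral is therefore
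$$J=\sum_{\gamma\in U(T)(F)}\int_{GL_a(\A_E)}\tilde\varphi(x)\,\overline{\tilde\phi(\gamma x)}\,\rho(\det x)\,|\det x|_E^{(m-a)/2}\,d^\times x.$$
Here $\rho$ is a unitary character, and the tildes indicate that the archimedean components are included. The expression is dominated by a Siegel Eisenstein series of $U(T\oplus-T)$, which converges because $(m-a)/2>a$.

Take $\varphi=\phi$ to be the characteristic function of $1+NM_a(\widehat{\mathcal O}_E)$. Divide $J$ by the volume of the congruence subgroup of level $N$. Each term is then bounded by the integral of absolute values for $N=1$. As $N$ becomes more divisible, each term with $\gamma\ne1$ is eventually zero. The term $\gamma=1$ tends to its archimedean factor. There the integrand is right invariant under $U(a)$, since the weights match, so this factor is a product of Gamma values and is non-zero. By dominated convergence, $J\ne0$ for suitable $N$.

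\medskip\noindent
\emph{Step 2: reduction to a local statement.} Choose $T_1$ and $T_2$ which are not isometric at some finite place $v$, and put $B_i=B_{T_i}$. Suppose that $e^{p-3a}\beta_1\bar\beta_2\in\Theta^{p-a}$ is non-zero for some $\beta_i\in B_i$. By Corollary \ref{per} it has a non-zero period on some $Z_U$ with $\dim U\le a$. By \eqref{res} and \eqref{SW}, this period is a sum of values of meromorphic functions
$$I(z)=\int_{[G'\times G']}\Ei(g_1,g_2,\Phi_z)\,\theta_U(g_1,\varphi_1)\overline{f_1(g_1)}\;\overline{\theta_U(g_2,\varphi_2)}f_2(g_2)\,dg_1\,dg_2.$$
Here $f_i\in\mathcal F_{T_i}$, and $z$ is the parameter of the degenerate principal series $\mathcal I(z)$.

Put $Y_i=(U\oplus-T_i)_v$. As a function of the data at $v$, $I(z)$ is a $G'(F_v)\times G'(F_v)$-invariant linear form on
$$\mathcal I_v(z)\otimes(\omega_{Y_1}\boxtimes\bar\omega_{Y_2}),$$
where the two Weil representations carry the same twist. It suffices to show that there is no such non-zero form for $z$ outside a countable set. For then $I$ vanishes identically.

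\medskip\noindent
\emph{Step 3: the local statement.} The orbits of $G'\times G'$ on maximal isotropic subspaces are indexed by $0\le l\le a$ \cite{PSR1}. The stabilizer is
$$(GL_l\times GL_l\times G'_l)\ltimes(N_l\times N_l),$$
where $N_l$ is the unipotent radical attached to an isotropic $l$-plane and $G'_l=U(\Hy^{a-l})$ is embedded diagonally. By Frobenius reciprocity, a non-zero invariant form gives, for some $l$, a non-zero form on $(\omega_{Y_1})_{N_l}\otimes(\bar\omega_{Y_2})_{N_l}$. It is $G'_l$-invariant, and it transforms under each $GL_l$ by a fixed character times $|\det|^{-z}$.

Kudla's filtration \cite{K1} of $(\omega_Y)_{N_l}$ has one graded piece for each rank $i\le l$ of an isotropic $l$-tuple in $Y$. If $i<l$, the piece is induced from a parabolic subgroup of $GL_l$ whose Levi factor $GL_{l-i}$ acts by a fixed character. Such a piece can contribute for only countably many $z$. The piece $i=l$ is zero unless $Y$ is the sum of $l$ hyperbolic planes and a space $Y^{(l)}$. As a $G'_l$-module it is then a sum of copies of $\omega_{Y^{(l)}}$.

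For the remaining $z$ we thus obtain a non-zero $G'_l$-invariant form on the Weil representation of $Y_1^{(l)}\oplus-Y_2^{(l)}$, taken with trivial splitting character. This space is not split, since $Y_1\not\cong Y_2$. Its dimension is even and at most $4(a-l)$. But the trivial representation of $G'_l$ first occurs in the non-split even tower in dimension $4(a-l)+2$ \cite[\S1]{SZ}. This contradiction proves the proposition, and with it Theorem \ref{T1}.
\end{proof}

\end{document}
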